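\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Ma}{Max}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Representing wild refinement monoids]{Representing strongly separative, almost unperforated refinement monoids by von Neumann regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
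\subjclass[2020]{Primary 16E50; Secondary 16D70, 19A49, 20M14}
\keywords{Refinement monoid, von Neumann regular ring, realization problem, wild monoid, semiartinian ring.}

\begin{abstract}
The realization problem asks whether every countable conical refinement monoid is the monoid of finitely generated projective modules over a von Neumann regular ring. We give an affirmative answer, over every countable field, for all such monoids that are strongly separative and almost unperforated. No tameness, cancellation or divisibility is assumed. In particular, the countable monoids of semiartinian regular rings are exactly the countable semiartinian conical refinement monoids.
\end{abstract}

\maketitle

\section{Introduction}

For a ring $R$, let $\V(R)$ be the monoid of isomorphism classes of finitely generated projective $R$-modules. When $R$ is (von Neumann) regular, $\V(R)$ is a conical refinement monoid \cite[Theorem 2.8]{vnrr}. Goodearl asked which monoids occur in this way \cite{directsum}. Wehrung found a conical refinement monoid of size $\aleph_2$ that does not occur \cite{W98}, and the \emph{realization problem} is the question of whether all the countable ones do. A survey is given in \cite{Areal}.

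Most positive results concern \emph{tame} monoids, that is, direct limits of finitely generated refinement monoids \cite{AG15}. Ara and Brustenga realized graph monoids \cite{AB}. Ara and Pardo described the primely generated monoids by means of $I$-systems \cite{AP16}, and determined which finitely generated ones are graph monoids \cite{AP17}. This led to the realization of all finitely generated conical refinement monoids \cite{ABP}, and recently of the countable super adaptable ones \cite{ABCPV}.

For the remaining, \emph{wild}, monoids the published results deal with particular examples and families. The basic rings are due to Bergman \cite[Example 5.10]{vnrr}, Menal and Moncasi \cite{MM}, and Chuang and Lee \cite{CL}. Further constructions appear in \cite{BS,Ruz}. The work closest to ours is that of Ara and Goodearl \cite{AG17}. They realized, over every countable field, the wild monoid $\mathcal M$ obtained by repeatedly refining the single relation $x+y=x+z$. The last section of \cite{AP17} observes that wild monoids appear to call for different techniques.

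We prove a realization theorem for a class that is defined by two standard axioms and contains many wild monoids. A monoid is \emph{strongly separative} if $2x=x+y$ implies $x=y$. It is \emph{almost unperforated} if $(n+1)x\le ny$ implies $x\le y$.

\begin{theor}\label{thm:main}
Let $M$ be a countable conical refinement monoid which is strongly separative and almost unperforated, and let $k$ be a countable field. Then there is a countable regular $k$-algebra $R$ with $\V(R)\cong M$. If $u$ is an order-unit of $M$, then $R$ can be chosen unital, with $[R]$ corresponding to $u$.
\end{theor}

The field has to be countable. Indeed $\mathcal M$ satisfies the hypotheses, and it is not the monoid of a regular algebra over any uncountable field (\cite[Proposition 4.1]{Areal}, \cite{AG17}).

Call a conical refinement monoid \emph{semiartinian} if each of its nonzero quotients by an order-ideal contains an irreducible element. The monoid $\mathcal M$ is an example. All these monoids satisfy our two axioms, so the theorem settles the countable realization problem for semiartinian regular rings.

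\begin{corol}\label{cor:semiart}
A countable commutative monoid is isomorphic to $\V(R)$ for some semiartinian regular ring $R$ if and only if it is a semiartinian conical refinement monoid.
\end{corol}

We do not solve the realization problem in full. Our hypotheses exclude purely infinite subquotients, so Theorem \ref{thm:main} complements \cite{ABP,ABCPV} and does not contain them.

The proof rests on a class of monoids attached to finite posets, which we call \emph{frames}. They are modelled on the $I$-systems of \cite{AP16} with all primes free, but the surjectivity condition at the free primes is dropped. We show that every finite system of relations in $M$ can be solved in the monoid of a frame that maps to an ultrapower of $M$. We realize each frame by a regular category whose finite pieces can be copied into the category of any other frame, as soon as finitely many equations between isomorphism classes hold there. The ring $R$ is a direct limit of such pieces. The idea of listing the polynomials over a countable field, and arranging the $n$-th step to take care of the first $n$ of them, comes from \cite{CL,AG17}.

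Section \ref{sec:prelim} contains the background and the definition of frames. Section \ref{sec:border} develops the linear algebra that we need, and Section \ref{sec:frames} realizes frames. The approximation theorem for monoids is proved in Section \ref{sec:approx}, and the two results above in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutative monoids}
Monoids are commutative, and $x\le y$ means that $y=x+z$ for some $z$. We write $x\ll y$ if $nx\le y$ for all $n\in\N$. For conical monoids, refinement, order-ideals and their quotients we follow \cite{AGOP}. We use R\'edei's theorem that a finitely generated commutative monoid is finitely presented.

In a strongly separative monoid,
\begin{equation}\label{eq:ss}
x+z=y+z\ \text{ and }\ z\le nx\quad\Longrightarrow\quad x=y .
\end{equation}
Indeed, the hypotheses give $(n+1)x=nx+y$, and the definition allows us to remove one copy of $x$ at a time. Applying \eqref{eq:ss} to $(nx+w)+x=y+x$, we get
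\begin{equation}\label{eq:ss2}
x\ll x+y\quad\Longrightarrow\quad x\ll y .
\end{equation}

The next lemma is well known. Part (b) is \cite[Lemma 1.9]{W92}.

\begin{lem}\label{lem:room}
Let $M$ be a refinement monoid and let $m\in\N$.
\begin{enumerate}
\item[(a)] If $c+a=c+b$, then $a=d+a'$ and $b=d+b'$ for some $d,a',b'$ with $c+a'=c+b'$ and $m(a'+b')\le c$.
\item[(b)] If $mc=a+b$, then $c=\sum_{j=0}^m c_j$ with $a=\sum jc_j$ and $b=\sum(m-j)c_j$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of (a)]
Refinement gives $a=d_1+a_1$, $b=d_1+b_1$ and $c=c_1+a_1=c_1+b_1$. Repeat this with the last equation, $2m$ times in all. Then $c=c_{2m}+a_1+b_2+\dots+a_{2m-1}+b_{2m}$, and $a'=a_{2m}$, $b'=b_{2m}$ are as required.
\end{proof}

\begin{lem}\label{lem:interp}
Let $x,v$ be elements of a partially ordered abelian group with interpolation, and let $m\in\N$. If $jx\le v$ for $0\le j\le m$, then there is $y\ge 0,x$ with $my\le v$.
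\end{lem}

\begin{proof}
For $m=1$ take $y=v$. For $m>1$, choose $y_1\ge 0,x$ with $y_1\le v-jx$ for $0\le j<m$. Induction gives $y_2\ge0,x$ with $(m-1)y_2\le v-y_1$. Take $y$ with $0,x\le y\le y_1,y_2$.
\end{proof}

\subsection{Frames}
For a lower subset $S$ of a finite poset, let $\Ma S$ be its set of maximal elements, and put $S^\circ=S\setminus\Ma S$. The positive and negative parts of an integer vector $f$ are $f^+$ and $f^-$, and $f^+\!\cdot x$ stands for $\sum_j f^+_jx_j$.

\begin{defi}
A \emph{frame} is a finite poset $I$ together with a subgroup $F_i$ of $\Z^{\{j\,:\,j<i\}}$ for each $i\in I$. For a lower subset $S$, put $F_S=\sum_{i\in S}F_i\subseteq\Z^{S^\circ}$. The \emph{monoid $N$ of the frame} consists of the pairs $(S,v+F_S)$, where $S$ is a lower subset and $v\in\Z^S$ satisfies $v_i>0$ for all $i\in\Ma S$. Pairs are added by taking the union of the sets and the sum of the vectors. We call $S$ the \emph{support} of the element. The element whose support is $\{j:j\le i\}$ and whose vector is the $i$-th basis vector is denoted by $p_i$.
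\end{defi}

In $N$ we have $x\ll y$ exactly when $\supp x\subseteq(\supp y)^\circ$. If $2x=x+y$ in $N$, the coordinates at $\Ma(\supp x)$ show that $x$ and $y$ have the same support $S$, and we can cancel in $\Z^S/F_S$. Thus $N$ is strongly separative.

\begin{exem}
Let $I=\{0,1,2\}$, with $1$ and $2$ incomparable and below $0$. If $F_0=\Z(1,-1)$, then $N$ is the monoid $\overline{\mathcal M}$ of \cite{AG15,AG17}. If $F_0=\Z(3,-3)$, then $3(p_0+p_1)=3(p_0+p_2)$ but $p_0+p_1\not\le p_0+p_2$. This second monoid is perforated and not cancellative.
\end{exem}

\begin{lem}\label{lem:univ}
Let $N$ be the monoid of a frame and let $M'$ be strongly separative. Sending $\pi$ to $(\pi(p_i))_i$ is a bijection from the homomorphisms $N\to M'$ onto the families $(x_i)$ in $M'$ such that
\[
\sum_{j<i}x_j\ll x_i,\qquad x_i+f^+\!\cdot x=x_i+f^-\!\cdot x\qquad(i\in I,\ f\in F_i).
\]
It suffices to check the second condition on generators of $F_i$.
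\end{lem}

\begin{proof}
The $p_i$ satisfy these conditions. Given the first condition, \eqref{eq:ss} shows that the vectors $f$ satisfying the second one form a group.

Let $(x_i)$ be such a family, let $(S,v)$ represent an element of $N$, and put $s=\sum_{j\in S^\circ}x_j$. Choose $n$ so that $v+n1_{S^\circ}$ has positive entries. A homomorphism must send $(S,v)$ to a solution $y$ of
\[
y+ns=(v+n1_{S^\circ})\cdot x .
\]
A solution exists because $s\ll\sum_{i\in\Ma S}x_i$, and it satisfies $s\ll y$ by \eqref{eq:ss2}. By \eqref{eq:ss}, anything bounded by a multiple of $s$ can be cancelled from an equation with $y$ on one side. Hence $y$ is unique, independent of $n$, and additive in $(S,v)$. Since $x_i\le y+ns$ for $i\in S$, the second condition shows that $y$ depends only on $v+F_S$.
\end{proof}

\subsection{Regular categories}
Fix a countable field $k$. Let $K$ be an algebraic closure of $k(s_0,s_1,s_2,\dots)$, and let $K_0=k(s_0)$. Thus $K$ is countable, and it has infinite transcendence degree over the infinite subfield $K_0$. All categories and functors will be $K$-linear.

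For a small additive category $\cA$, let $\V(\cA)$ be its monoid of isomorphism classes. We call $\cA$ \emph{regular} if its idempotents split and every morphism $x$ satisfies $x=xyx$ for some $y$. In that case the direct sum of all its morphism spaces is a regular ring $R$ with local units, and $\V(R)\cong\V(\cA)$. In particular $\V(\cA)$ has refinement.

A \emph{diagram} is a category $\cD$ given by finitely many objects, generating morphisms and relations. Its additive hull is $\add\cD$.

\section{Borderings}\label{sec:border}

We work in an arbitrary additive category.

\begin{defi}
Let $T$ be an endomorphism of $C$ and let $\lambda\in K$. A \emph{bordering of $T$ at $\lambda$ by $(A,B)$} is an isomorphism $C\oplus A\to C\oplus B$ whose component $C\to C$ is $T-\lambda$.

The category has the \emph{bordering property} if the following holds. Whenever $\Lambda\subseteq K$ is finite and $C\oplus A_\lambda\cong C\oplus B_\lambda$ for all $\lambda\in\Lambda$, there is one endomorphism of $C$ that has a bordering at $\lambda$ by $(A_\lambda,B_\lambda)$ for every $\lambda\in\Lambda$.
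\end{defi}

A bordering by $(0,0)$ just says that $T-\lambda$ is invertible. We will modify borderings by the following construction, which is the feedback connection of linear systems theory.

\begin{lem}\label{lem:feedback}
Given $U=\left(\begin{smallmatrix}u&\alpha\\ \beta&\delta\end{smallmatrix}\right)\colon C\oplus W\to C'\oplus W$ and maps $J\colon Y\to Y$, $i\colon W\to Y$, $q\colon Y\to W$, put
\[
U'=\begin{pmatrix}u&\alpha q\\ i\beta&J+i\delta q\end{pmatrix}\colon C\oplus Y\to C'\oplus Y .
\]
Then $U'$ is invertible in each of the following cases.
\begin{enumerate}
\item[(a)] The maps $u$ and $J$ are invertible, and $qJ^{-1}i=0$.
\item[(b)] The map $U$ is invertible, and the domain and codomain of $J$ decompose as $Y_0\oplus W$ and $Y_1\oplus W$, so that $q$ is the projection, $i$ is the inclusion, and $J=J_0\oplus0$ with $J_0$ invertible.
\end{enumerate}
\end{lem}

\begin{proof}
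In case (a), $J+i\delta q$ has inverse $J^{-1}-J^{-1}i\delta qJ^{-1}$. Hence $q(J+i\delta q)^{-1}i=0$, and the Schur complement of this block is $u$. In case (b), $U'=J_0\oplus U$.
\end{proof}

Let $\Lambda\subseteq K$ have $m$ elements, and let $\lambda\in\Lambda$. The \emph{cell} of $(\Lambda,\lambda)$ is the vector space
\[
Y(\Lambda,\lambda)=K[t]/(t-\lambda)^m
\]
together with three maps. The map $J$ is multiplication by $t$. The map $i\colon K\to Y(\Lambda,\lambda)$ sends $1$ to $\prod_{\mu\in\Lambda\setminus\{\lambda\}}(t-\mu)$. The functional $q$ takes the coefficient of $(t-\lambda)^{m-1}$.

If $\mu\in\Lambda\setminus\{\lambda\}$, then $J-\mu$ is invertible and $(J-\mu)^{-1}i(1)$ is a polynomial of degree $m-2$. So $(J-\mu,i,q)$ is as in Lemma \ref{lem:feedback}(a). Also $i(1)$ spans a complement of the image of $J-\lambda$, and $q$ is nonzero on its one-dimensional kernel. So $(J-\lambda,i,q)$ is as in Lemma \ref{lem:feedback}(b). We keep the letters $J,i,q$ for the induced maps on $W\otimes Y(\Lambda,\lambda)\cong W^m$.

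\begin{lem}\label{lem:cells}
Let $\Lambda\subseteq K$ be finite. Suppose that an endomorphism $T$ of $C$ has a bordering $U_\lambda$ at $\lambda$ by $(A_\lambda\oplus W_\lambda,\,B_\lambda\oplus W_\lambda)$ for each $\lambda\in\Lambda$. Put $Y=\bigoplus_\lambda W_\lambda\otimes Y(\Lambda,\lambda)$. Then $C\oplus Y$ has an endomorphism with a bordering at $\lambda$ by $(A_\lambda,B_\lambda)$ for each $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Let $\alpha_\lambda\colon W_\lambda\to C$, $\beta_\lambda\colon C\to W_\lambda$ and $\delta_\lambda\colon W_\lambda\to W_\lambda$ be the corresponding components of $U_\lambda$. Put
\[
T'=\begin{pmatrix}T&(\alpha_\lambda q)_\lambda\\ (i\beta_\lambda)_\lambda&\diag(J+i\delta_\lambda q)_\lambda\end{pmatrix}.
\]
Fix $\lambda$. Apply Lemma \ref{lem:feedback}(b) to $U_\lambda$, using $J-\lambda$ on the cell of $\lambda$. Then, for each $\mu\neq\lambda$ in turn, apply Lemma \ref{lem:feedback}(a) to the isomorphism obtained so far, using $\alpha_\mu,\beta_\mu,\delta_\mu$ and $J-\lambda$ on the cell of $\mu$. The result is a bordering of $T'$ at $\lambda$ by $(A_\lambda,B_\lambda)$.
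\end{proof}

\section{Representing frames}\label{sec:frames}

\begin{defi}
Let $\Phi\colon\cD\to\cA$ be a functor from a diagram to an additive category. Let $N_1$ be a finitely generated submonoid of $\V(\cA)$ that contains $[\Phi D]$ for every object $D$ of $\cD$. We say that $N_1$ \emph{controls} $\Phi$ if, for every additive category $\cB$ with the bordering property and every homomorphism $\sigma\colon N_1\to\V(\cB)$, there is a functor $\Psi\colon\cD\to\cB$ with $[\Psi D]=\sigma[\Phi D]$ for all $D$.
\end{defi}

\begin{theor}\label{thm:frames}
For the monoid $N$ of any frame there is a regular category $\cA(N)$ such that:
\begin{enumerate}
\item $\V(\cA(N))\cong N$;
\item every functor from a diagram to $\cA(N)$ is controlled by some finitely generated submonoid of $N$;
\item $\cA(N)$ has the bordering property.
\end{enumerate}
\end{theor}

We argue by induction on $|I|$, starting with the zero category. Let $o$ be a maximal element of $I$. Let $N_0\subseteq N$ be the monoid of the frame $I\setminus\{o\}$, and put $\cA_0=\cA(N_0)$.

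\subsection{The construction}
Choose a map $\lambda\mapsto f_\lambda$ from $K$ to $F_o$ that vanishes outside $K_0$ and takes every value infinitely often on $K_0$. Choose objects $A_\lambda,B_\lambda,E$ of $\cA_0$ with
\[
[A_\lambda]=f_\lambda^+\!\cdot p,\qquad[B_\lambda]=f_\lambda^-\!\cdot p,\qquad[E]=\sum_{j<o}p_j .
\]
List the elements of $K$ as $\lambda_1,\lambda_2,\dots$ without repetitions, and put $\Lambda_n=\{\lambda_1,\dots,\lambda_n\}$.

Let $\cC_n$ be the additive category obtained from $\cA_0$ by freely adjoining an object $P_n$, an endomorphism $T_n$ of $P_n$, and invertible morphisms
\[
U_{n,\lambda}=\begin{pmatrix}T_n-\lambda&\iota_{n,\lambda}\\ \kappa_{n,\lambda}&\delta_{n,\lambda}\end{pmatrix}\colon P_n\oplus A_\lambda\to P_n\oplus B_\lambda\qquad(\lambda\in\Lambda_n).
\]
We define a functor $\cC_n\to\cC_{n+1}$ that is the identity on $\cA_0$ and sends $P_n$ to $Z_n\oplus P_{n+1}$, where
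\[
Z_n=E\oplus\bigoplus_{\lambda\in\Lambda_n}(A_\lambda\oplus B_\lambda)\otimes Y(\Lambda_n,\lambda).
\]
For $\lambda\in\Lambda_n$ put $W_\lambda=A_\lambda\oplus B_\lambda$. In $\cC_{n+1}$, the map
\[
(x,a,(a',b'))\longmapsto\big((T_{n+1}-\lambda)x+\iota_{n+1,\lambda}a',\ b',\ (a,\ \kappa_{n+1,\lambda}x+\delta_{n+1,\lambda}a')\big)
\]
is a bordering of $T_{n+1}$ at $\lambda$ by $(A_\lambda\oplus W_\lambda,B_\lambda\oplus W_\lambda)$. Apply Lemma \ref{lem:cells} to these borderings, and add the summand $E$ with the scalar endomorphism $\lambda_{n+1}$. This gives the images of $T_n$ and of the $U_{n,\lambda}$.

Let $\cA=\cA(N)$ be the direct limit of the $\cC_n$. We identify $P_n$ with $Z_n\oplus P_{n+1}$, and we call the objects $Z_n\oplus\dots\oplus Z_r$ the \emph{heads} of $P_n$. Let $i^A,q^A$ and $i^B,q^B$ be the maps $i,q$ of the summands $A_\lambda\otimes Y(\Lambda_n,\lambda)$ and $B_\lambda\otimes Y(\Lambda_n,\lambda)$ of $Z_n$. Let $J_n$ act on $Z_n$ as $\lambda_{n+1}$ on $E$ and as $J$ on the cells. The formula in Lemma \ref{lem:cells} shows that in $\cA$
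\begin{equation}\label{eq:rec}
\begin{gathered}
\iota_{n,\lambda}=i^A,\qquad\kappa_{n,\lambda}=q^B,\qquad\delta_{n,\lambda}=0,\\
T_n=\begin{pmatrix}J_n&\sum_{\lambda\in\Lambda_n}i^B\kappa_{n+1,\lambda}\\[2pt] \sum_{\lambda\in\Lambda_n}\iota_{n+1,\lambda}q^A&T_{n+1}\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:heads}
The functor $\cA_0\to\cA$ is fully faithful. For $X$ in $\cA_0$,
\[
\cA(X,P_n)=\bigoplus_{r\ge n}\cA_0(X,Z_r),\qquad\cA(P_n,X)=\bigoplus_{r\ge n}\cA_0(Z_r,X).
\]
The quotient of $\cA$ by the morphisms that factor through $\cA_0$ is the category of finite-dimensional vector spaces over $K(t)$, with $T_n$ mapping to $t$.
\end{lem}

\begin{proof}
Iterating \eqref{eq:rec} expresses $T_n$ as an infinite matrix on the formal sum $\bigoplus_{r\ge n}Z_r$. This matrix is the direct sum of the scalars $\lambda_{r+1}$ on the copies of $E$ and of two chains of cells for each $\mu\in K$. On the chain with multiplicity $A_\mu$ it is $J+i\sigma q$, where $\sigma$ is the forward shift of the cells. On the chain with multiplicity $B_\mu$ it is $J+i\sigma^{\mathrm t}q$, where $\sigma^{\mathrm t}$ is the backward shift. All these are matrices over $K$ with finite rows and columns.

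Let $\lambda\in\Lambda_n$. We claim that the matrix of $U_{n,\lambda}$ has an inverse with finite rows and columns. The scalars $\lambda_{r+1}-\lambda$ are nonzero. On the chains with $\mu\neq\lambda$, use Lemma \ref{lem:feedback}(a) with $C=C'=0$, in the category of such matrices. On the two chains of $\lambda$, use Lemma \ref{lem:feedback}(b). Here $U$ is the invertible matrix obtained by adjoining the first basis vector to $\sigma$ as a column, or to $\sigma^{\mathrm t}$ as a row.

Consequently the rules $H(X')=\cA_0(X,X')$ and $H(P_n)=\bigoplus_{r\ge n}\cA_0(X,Z_r)$ define a functor $H$ from $\cA$ to vector spaces. The inclusions of the heads give maps $H\to\cA(X,-)$. By \eqref{eq:rec} these commute with $T_n,\iota_{n,\lambda},\kappa_{n,\lambda}$ and $\delta_{n,\lambda}$, hence also with $U_{n,\lambda}^{-1}$. So they form a natural transformation. The transformation $\cA(X,-)\to H$ defined by $1_X\in H(X)$ is its inverse. This proves full faithfulness and the first formula, and the second formula is dual.

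Setting the objects of $\cA_0$ equal to zero in the presentation of $\cA$ leaves one generating object with an endomorphism $t$ such that every $t-\lambda$ is invertible. Since $K$ is algebraically closed, its endomorphism ring is $K(t)$.
\end{proof}

Every object of $\cA$ is isomorphic to some $P_n^d\oplus X$ with $X$ in $\cA_0$, and $n$ can be taken as large as we like. We call $d$ its \emph{rank}, and we count $X$ as part of every head. By Lemma \ref{lem:heads}, a morphism that vanishes over $K(t)$ is a morphism of $\cA_0$ between two heads, extended by zero.

\begin{lem}\label{lem:regular}
The category $\cA$ is regular.
\end{lem}

\begin{proof}
Given $x$, choose $y$ so that $x-xyx$ vanishes over $K(t)$. Then $x-xyx$ is a morphism between heads, so it equals $(x-xyx)z(x-xyx)$ for some $z$. Expanding gives $x=xy'x$ for some $y'$.

Elementary matrices over $K(t)$ lift to automorphisms of $P_n^d\oplus X$. So an idempotent of this object is conjugate to one that agrees with a coordinate projection over $K(t)$. For large $r$, the latter is the direct sum of a coordinate projection of $P_r^d$ and an idempotent of a head. Hence it splits.
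\end{proof}

\subsection{The monoid of $\cA$}
Let $\ell(P_n)\in N$ have support $\{j:j\le o\}$ and the vector of $p_o-\sum_{r<n}[Z_r]$. Put $\ell(X)=[X]$ for $X$ in $\cA_0$, and extend additively. This is consistent with $P_n=Z_n\oplus P_{n+1}$. Because of the summands $E$, the $j$-th coordinate of this vector tends to $-\infty$ for each $j<o$.

\begin{proof}[Proof of Theorem \ref{thm:frames}(1)]
We first show that isomorphic objects have the same value of $\ell$. Let $u\colon C\to C'$ be an isomorphism, lying over $g\in GL_d(K(t))$. If $g=1$, then for large $r$ the map $u$ is the direct sum of the identity of $P_r^d$ and an isomorphism between heads. So $\ell(C)=\ell(C')$.

The group $GL_d(K(t))$ is generated by elementary matrices, diagonal matrices over $K$, and the matrices $\diag(t-\lambda,1,\dots,1)$. To reduce to the case $g=1$, it suffices to lift each generator and its inverse to an isomorphism that starts at a given object $C$ and preserves $\ell$. The first two kinds lift to automorphisms. For the third, take $r$ large. Since $A_\lambda$ is a summand of $Z_r$, we can write $C=P_{r+1}\oplus A_\lambda\oplus C''$. Now use $U_{r+1,\lambda}\oplus1_{C''}$, which preserves $\ell$ because $f_\lambda\in F_o$. The inverse is treated in the same way, with $B_\lambda$.

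Thus $\ell$ induces a homomorphism $\V(\cA)\to N$. Let $(S,v)$ represent an element of $N$ with $o\in S$. For large $n$, subtracting $v_o\ell(P_n)$ leaves an element of $N_0$ with support $S\setminus\{o\}$. Hence $\ell$ is onto.

Suppose that two objects have the same value of $\ell$, with support $S$. They have the same rank $d$, and we may assume that $d\ge1$. Write them as $P_n^d\oplus X$ and $P_n^d\oplus X'$, where both $X$ and $X'$ contain a copy of $E$. Then $[X]$ and $[X']$ have support $S\setminus\{o\}$, and their difference lies in $F_S=F_{S\setminus\{o\}}+F_o$. So $X\oplus B_\lambda\cong X'\oplus A_\lambda$ for some $\lambda$. Write $P_n=P_r\oplus B_\lambda\oplus X''$ with $\lambda\in\Lambda_r$. Then
\[
P_n\oplus X\cong P_r\oplus A_\lambda\oplus X'\oplus X''\cong P_r\oplus B_\lambda\oplus X'\oplus X''\cong P_n\oplus X' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}(2)]
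A functor $\Phi$ from a diagram to $\cA$ factors through some $\cC_n$. It involves only finitely many morphisms of $\cA_0$ and finitely many equations between them. So there is a diagram $\cD_0$ with a functor $\Phi_0\colon\cD_0\to\cA_0$, having objects that map to $A_\lambda$ and $B_\lambda$ for $\lambda\in\Lambda_n$, with the following property. If $\cD_1$ is obtained from $\cD_0$ by freely adjoining $P_n$, $T_n$ and the borderings $U_{n,\lambda}$, then $\Phi$ factors through $\add\cD_1$.

By induction, some submonoid controls $\Phi_0$. Let $N_1$ be generated by it and $[P_n]$. Let $\sigma\colon N_1\to\V(\cB)$ be a homomorphism, where $\cB$ has the bordering property. We obtain a functor $\Psi_0\colon\cD_0\to\cB$ with the prescribed classes. Choose an object $P$ of class $\sigma[P_n]$. The equations $[P_n]+[A_\lambda]=[P_n]+[B_\lambda]$ hold in $N_1$, so $P\oplus\Psi_0A_\lambda\cong P\oplus\Psi_0B_\lambda$ for $\lambda\in\Lambda_n$. The bordering property now extends $\Psi_0$ to $\cD_1$. Thus $N_1$ controls $\Phi$.
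\end{proof}

\subsection{The bordering property}
The induction has produced, inside $\cA$, objects $P_n^{(j)}$, endomorphisms $T_n^{(j)}$ and vectors $f^{(j)}_\mu\in F_j$ for every $j\in I$.

\begin{proof}[Proof of Theorem \ref{thm:frames}(3)]
Let $C\oplus A_\lambda\cong C\oplus B_\lambda$ for $\lambda$ in a nonempty finite set $\Lambda$, where $A_\lambda,B_\lambda$ are now arbitrary objects. Let $S=\supp[C]$. The monoid $N$ has refinement, by part (1) and Lemma \ref{lem:regular}. Apply Lemma \ref{lem:room}(a), with $m$ larger than the coordinates of $[C]$ at $\Ma S$. After removing a common summand, which can be restored at the end, we may assume that $[A_\lambda]$ and $[B_\lambda]$ have support in $S^\circ$. Their difference lies in $F_S$. So we can write
\[
[A_\lambda]-[B_\lambda]\equiv\sum_{j\in\Ma S}g_{j,\lambda}\pmod{F_{S^\circ}},\qquad g_{j,\lambda}\in F_j .
\]

Fix $j\in\Ma S$. Choose distinct points $\mu_\lambda\in K_0$ with $f^{(j)}_{\mu_\lambda}=g_{j,\lambda}$. Choose $\varphi_0\in K_0(\Lambda)[t]$ with $\varphi_0(\mu_\lambda)=\lambda$ for all $\lambda\in\Lambda$. With $s\in K$ transcendental over $K_0(\Lambda)$, put
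\[
\varphi_j=\varphi_0+s\prod_{\lambda\in\Lambda}(t-\mu_\lambda).
\]
Then $\mu_\lambda$ is a simple root of $\varphi_j-\lambda$, and it is the only root in $K_0$. At every other root $\nu$ we have $f^{(j)}_\nu=0$, so $T_n^{(j)}-\nu$ is invertible for large $n$. Hence $\varphi_j(T^{(j)}_n)-\lambda$ is $T_n^{(j)}-\mu_\lambda$ times an automorphism. It follows that $\varphi_j(T^{(j)}_n)$ has a bordering at $\lambda$ by objects of classes $g_{j,\lambda}^+\cdot p$ and $g_{j,\lambda}^-\cdot p$.

Taking the direct sum over $j$, we get an endomorphism of $C_n=\bigoplus_{j\in\Ma S}P_n^{(j)}$ with borderings by pairs $(A'_\lambda,B'_\lambda)$ that do not depend on $n$. Let $E'$ have class $\sum_{j\in S^\circ}p_j$. The objects $A'_\lambda\oplus B_\lambda\oplus E'$ and $A_\lambda\oplus B'_\lambda\oplus E'$ are isomorphic, since their classes have support $S^\circ$ and agree modulo $F_{S^\circ}$. So, adding the identity of $B_\lambda\oplus E'$, we obtain borderings by $(A_\lambda\oplus W_\lambda,B_\lambda\oplus W_\lambda)$, where $W_\lambda=B'_\lambda\oplus E'$.

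Lemma \ref{lem:cells} gives an endomorphism of $C_n\oplus Y$ with borderings by $(A_\lambda,B_\lambda)$. The class of $Y$ has support in $S^\circ$ and does not depend on $n$. For large $n$, the vector $[C]-[C_n]-[Y]$ has nonnegative coordinates. Thus $C\cong C_n\oplus Y\oplus C'$ for some $C'$, and on $C'$ we use a scalar outside $\Lambda$.
\end{proof}

\section{Approximating a monoid by frames}\label{sec:approx}

In this section $M$ is a conical refinement monoid that is strongly separative and almost unperforated. Let $\wM$ be an ultrapower of $M$ along a free ultrafilter on $\N$. It has the same four properties. We use two standard facts.
\begin{itemize}
\item A finite system of equations with constants in $M$ that is solvable in $\wM$ is solvable in $M$.
\item (Saturation.) A countable system of equations and relations $\le$, in finitely many unknowns and with constants in $\wM$, is solvable if all its finite subsystems are.
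\end{itemize}

\begin{lem}\label{lem:inf}
The following statements hold in $\wM$.
\begin{enumerate}
\item[(a)] If $x\ll ny$, then $x\ll y$. The set $\{x:x\ll y\}$ is an order-ideal.
\item[(b)] If $x\ll y_1+\dots+y_r$, then $x=x_1+\dots+x_r$ with $x_l\ll y_l$.
\item[(c)] If $c+a=c+b$, then $a=d+a'$ and $b=d+b'$ with $a',b'\ll c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) From $(n+1)(mx)\le ny$ we get $mx\le y$. If $x,x'\ll y$, then $x+x'\ll2y$, so $x+x'\ll y$.

(b) It suffices to take $r=2$. Since $2mx\le y_1+y_2$, Lemma \ref{lem:room}(b) gives $x=x_1+x_2$ with $mx_1\le y_1$ and $mx_2\le y_2$. Now use saturation.

(c) Use Lemma \ref{lem:room}(a) and saturation.
\end{proof}

The next lemma solves an equation up to infinitesimal terms. It relies on the theorem of Grillet \cite{Gri} and Effros, Handelman and Shen \cite{EHS}: a conical, cancellative, unperforated refinement monoid is a direct limit of monoids $(\Z^+)^l$.

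\begin{lem}\label{lem:top}
Let $x_1,\dots,x_r\in\wM$ and $s=\sum x_i$. Suppose that
\[
\sum u_ix_i+a=\sum v_ix_i+b,
\]
where $u_i,v_i\in\Z^+$, $u_i+v_i>0$ and $a,b\ll s$. Then there are finitely many $z_l\in\wM$, elements $\varepsilon_i\ll s$ and integers $m_{il}\ge0$ such that
\[
x_i=\sum_lm_{il}z_l+\varepsilon_i,\qquad n_l:=\sum_iu_im_{il}=\sum_iv_im_{il}>0 .
\]
Moreover, $x\ll s$ implies $x\ll\sum n_lz_l$.
\end{lem}

\begin{proof}
Let $D$ be the quotient of the order-ideal generated by $s$ by the order-ideal $H=\{x:x\ll s\}$. It is a conical refinement monoid, and it is cancellative by parts (a) and (c) of Lemma \ref{lem:inf}. So it is the positive cone of a group with interpolation.

We show that $D$ is unperforated. Suppose that $n\bar x\le n\bar y$. Then $j(\bar x-\bar y)\le n\bar x$ for all $j\ge0$. By Lemma \ref{lem:interp}, for each $m$ there is $\bar w\in D$ with $\bar x\le\bar y+\bar w$ and $m\bar w\le n\bar x$. Adding an element of $H$ to $w$, we get $x\le y+w$ and $mw\le nx+s$. By saturation there is a $w$ with $x\le y+w$ and $w\ll nx+s$. Then $w\in H$ by Lemma \ref{lem:inf}(a), so $\bar x\le\bar y$.

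The theorem quoted above now gives $\bar x_i=\sum_lm_{il}\bar z_l$ with $\sum_iu_im_{il}=\sum_iv_im_{il}$. Discard each $l$ for which all $m_{il}$ vanish. The remaining $n_l$ are then positive.

For each $i$ we have $\sum_lm_{il}z_l\le x_i+h_i$ with $h_i\in H$. By refinement, we can remove an element of $H$ from each term on the left so that the sum becomes $\le x_i$. Again by refinement, finitely many summands of $z_l$ with complements in $H$ have a common summand with complement in $H$. Replacing $z_l$ by such a summand, we get $x_i=\sum_lm_{il}z_l+\varepsilon_i$. Since $D$ is cancellative, $\varepsilon_i\in H$.

Put $c=\sum n_lz_l$ and $\varepsilon=\sum\varepsilon_i$. For some $m$ we have $\varepsilon\ll s\le mc+\varepsilon$. By \eqref{eq:ss2} and Lemma \ref{lem:inf}(a), $\varepsilon\ll c$. Thus $s\le(m+1)c$, and the last assertion follows.
\end{proof}

\begin{lem}\label{lem:two}
Suppose that $w+c+a+a'=w+c+b+b'$ in $\wM$, with $a,b\ll w$ and $a',b'\ll c$. Then there are $e,e'$ such that $e,e'\ll w$, $e,e'\ll c$ and
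\begin{equation}\label{eq:two}
w+a+e=w+b+e',\qquad c+a'+e'=c+b'+e .
\end{equation}
\end{lem}

\begin{proof}
Refine $(w+a)+(c+a')=(w+b)+(c+b')$. The two off-diagonal entries give $e,e'$ that satisfy \eqref{eq:two} and are bounded by both $2w$ and $2c$.

By Lemma \ref{lem:inf}(c), $a+e=d+\alpha$ and $b+e'=d+\beta$ with $\alpha,\beta\ll w$. So $e+(a+\beta)=e'+(b+\alpha)$. Refining this, we get $e=d'+e_1$ and $e'=d'+e_1'$ with $e_1,e_1'\ll w$. By \eqref{eq:ss} we may cancel $d'$ from both equations in \eqref{eq:two}. Now repeat the argument with the second equation, to make the two elements $\ll c$ as well.
\end{proof}

By a \emph{word} we mean a $\Z^+$-linear combination.

\begin{lem}\label{lem:normal}
Let $x_1,\dots,x_r\in\wM$ satisfy a finite list of statements of the following two kinds:
\begin{enumerate}
\item[(i)] $x_j\ll c$, where $c$ is a word in $x_1,\dots,x_{j-1}$;
\item[(ii)] $c+a=c+b$, where $a,b,c$ are words in the $x_j$, and the statement $x_j\ll c$ is on the list for every $x_j$ occurring in $a$ or $b$.
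\end{enumerate}
Then there are a frame with monoid $N$, a homomorphism $\pi\colon N\to\wM$, and words $y_j$ in the $p_i$, such that $\pi(y_j)=x_j$ and the $y_j$ satisfy the same statements.
\end{lem}

\begin{proof}
We write $x_1,x_2,\dots$ in turn as finite sums of \emph{pieces}. These will index the frame, and pieces with equal values are kept distinct. When we reach $x_j$, each word $c$ in a listed statement $x_j\ll c$ is already a sum of pieces. By Lemma \ref{lem:inf}(b) and refinement, we can split $x_j$ so that, for each such $c$, every piece $z$ of $x_j$ satisfies $z\ll w$ for some piece $w$ of $c$. We then declare $z<w$. If some such $c$ has no pieces, then $x_j=0$ and we give it none. The declared relations generate a partial order, since they always put a later piece below an earlier one.

Consider a statement of type (ii). Write $c=w_1+\dots+w_m$ as a sum of pieces. Write $a=\sum a_l$ and $b=\sum b_l$, where $a_l$ and $b_l$ are sums of pieces lying below $w_l$. If $m=0$, there is nothing to do. If $m=1$, we place the vector $a_1-b_1$ in $F_{w_1}$.

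If $m>1$, apply Lemma \ref{lem:two} to $w_1$ and $w_2+\dots+w_m$. Split the resulting elements $e,e'$ into new pieces, each of them $\ll w_l$ for some $l\ge2$. Adjoin each new piece as a minimal element below $w_1$ and that $w_l$. Place the vector $a_1+e-b_1-e'$ in $F_{w_1}$, and continue with the second equation in \eqref{eq:two}. The vectors placed during this process add up to $a-b$.

Let each $F_w$ be generated by the vectors placed in it. By Lemmas \ref{lem:inf}(a) and \ref{lem:univ}, the values of the pieces define a homomorphism $\pi\colon N\to\wM$. Let $y_j$ be the sum of the elements $p_z$, where $z$ runs through the pieces of $x_j$. The statements (i) hold in $N$ by the choice of the order. In a statement (ii), both sides have the support $S$ of $c$, and their difference lies in $F_S$.
\end{proof}

\begin{theor}\label{thm:approx}
Every homomorphism from a finitely generated monoid to $\wM$ factors through the monoid of a frame.
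\end{theor}

\begin{proof}
A free monoid of finite rank is the monoid of an antichain, and we impose the finitely many defining relations one at a time. So let $\pi\colon N\to\wM$ be a homomorphism from the monoid of a frame. Let $u=\sum u_ip_i$ and $v=\sum v_ip_i$ be words with $\pi(u)=\pi(v)$. It is enough to factor $\pi$ as $\pi'\sigma$ through the monoid $N'$ of another frame, so that $\sigma(u)=\sigma(v)$ and each $\sigma(p_i)$ is a word.

Put $x_i=\pi(p_i)$ and $S=\supp(u+v)$. Apply Lemma \ref{lem:top} to the elements $x_i$ with $i\in\Ma S$, taking for $a$ and $b$ the terms of $u$ and $v$ indexed by $S^\circ$. Make the following list:
\begin{itemize}
\item first the $x_i$ with $i\notin S$, larger indices before smaller ones;
\item then the $z_l$, followed by the $\varepsilon_i$;
\item finally the $x_i$ with $i\in S^\circ$, larger indices before smaller ones.
\end{itemize}
Let $\hat x_i$ be the word $\sum_lm_{il}z_l+\varepsilon_i$ if $i\in\Ma S$, and the word $x_i$ otherwise. Put $c=\sum n_lz_l$. The following statements are true in $\wM$:
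\begin{enumerate}
\item $x\ll\hat x_i$, whenever $j<i$ and the listed element $x$ occurs in $\hat x_j$;
\item $\hat x_i+f^+\!\cdot\hat x=\hat x_i+f^-\!\cdot\hat x$, for $f$ in a finite generating set of $F_i$;
\item $\varepsilon_i\ll c$ for $i\in\Ma S$, and $x_j\ll c$ for $j\in S^\circ$;
\item $\sum u_i\hat x_i=\sum v_i\hat x_i$.
\end{enumerate}
By the order of the list, (1) and (3) are of type (i) in Lemma \ref{lem:normal}. Hence (2) is of type (ii). So is (4), because each side is $c$ plus a word in the elements appearing in (3).

That lemma provides $N'$, $\pi'$, and words $\hat y_i$ over the $x_i$ that satisfy (1)--(4). By (1), (2) and Lemma \ref{lem:univ}, there is a homomorphism $\sigma\colon N\to N'$ with $\sigma(p_i)=\hat y_i$. The same lemma gives $\pi'\sigma=\pi$, and (4) gives $\sigma(u)=\sigma(v)$.
\end{proof}

\section{Representing countable refinement monoids}\label{sec:main}

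Let $M$ be as in Theorem \ref{thm:main}. A \emph{weight} on a diagram $\cD$ is a map $\mu$ from its objects to $M$, which we extend additively to $\add\cD$. We call $(\cD,\mu)$ \emph{admissible} if there are the monoid $N$ of a frame, a functor $\Phi\colon\cD\to\cA(N)$, a submonoid $N_1\subseteq N$ controlling $\Phi$, and a homomorphism $\theta\colon N_1\to M$, such that $\mu(D)=\theta[\Phi D]$ for all $D$. In that case isomorphic objects of $\add\cD$ have the same weight.

\begin{prop}\label{prop:step}
Let $(\cD,\mu)$ be admissible. In $\add\cD$, let $x$ be a morphism, let $e$ be an idempotent, and let $X,X'$ be objects with $\mu(X)=\mu(X')$. Let $m\in M$. Then there are an admissible pair $(\cD',\mu')$ and a weight-preserving functor $\cD\to\cD'$ such that, in $\add\cD'$:
\begin{enumerate}
\item $x=xyx$ for some $y$;
\item $e$ splits;
\item $X\cong X'$;
\item some object has weight $m$.
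\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi,N_1,\theta$ witness admissibility. Apply Theorem \ref{thm:approx} to the monoid obtained from $N_1$ by imposing $[\Phi X]=[\Phi X']$ and adjoining a free generator that maps to $m$. We obtain the monoid $N'$ of a frame, homomorphisms $\sigma\colon N_1\to N'$ and $\pi\colon N'\to\wM$, and an element $m'\in N'$, such that
\[
\pi\sigma=\theta,\qquad\sigma[\Phi X]=\sigma[\Phi X'],\qquad\pi(m')=m .
\]
Since $\cA(N')$ has the bordering property, there is a functor $\Psi\colon\cD\to\cA(N')$ with $[\Psi D]=\sigma[\Phi D]$ for all $D$.

Form $\cD'$ from $\cD$ by freely adjoining a morphism $y$ with $xyx=x$, an object through which $e$ splits, an isomorphism $X\to X'$, and one further object $D_0$. This takes finitely many generators and relations. The category $\cA(N')$ is regular and has monoid $N'$. So $\Psi$ extends to a functor $\Phi'\colon\cD'\to\cA(N')$ with $[\Phi'D_0]=m'$.

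Let $N_1'$ control $\Phi'$. This monoid is finitely presented, and $\pi$ takes values in $M$ at $m'$ and at the classes $[\Psi D]$. Hence there is a homomorphism $\theta'\colon N_1'\to M$ that agrees with $\pi$ at these finitely many elements. Put $\mu'(D)=\theta'[\Phi'D]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the empty diagram, and apply Proposition \ref{prop:step} repeatedly to get a sequence of admissible pairs $(\cD_n,\mu_n)$. The monoid $M$ and the categories $\add\cD_n$ are countable. So we can arrange that every element of $M$ is treated at some stage, and likewise every morphism, every idempotent and every pair of objects of equal weight in every $\add\cD_n$.

The direct limit $\cC$ of the categories $\add\cD_n$ is regular, by (1) and (2). An isomorphism in $\cC$ already exists at a finite stage, so the weights induce a homomorphism $\V(\cC)\to M$. It is injective by (3) and surjective by (4). The direct sum of the morphism spaces of $\cC$ is a countable regular algebra over $K$, hence over $k$, and its monoid is isomorphic to $M$. If $u$ is an order-unit, take instead the endomorphism ring of an object of weight $u$.
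\end{proof}

\begin{prop}\label{prop:semiart}
Every semiartinian conical refinement monoid is strongly separative and almost unperforated.
\end{prop}

\begin{proof}
An irreducible element of a conical refinement monoid generates an order-ideal isomorphic to $\Z^+$ \cite[Proposition 1.2]{AG15}. So the monoid is the union of a continuous well-ordered chain of order-ideals, starting at $0$, with successive quotients $\Z^+$. Both properties pass to unions of chains. We may therefore assume that $M/H\cong\Z^+$, where the order-ideal $H$ has both properties.

Let $2x=x+y$. Lemma \ref{lem:room}(a), with $m$ large, gives $x=d+x'$ and $y=d+y'$, where $x',y'\in H$ and $x+x'=x+y'$. Hence $x+x'=y+x'$. Refining this, we get
\[
x=e+x'',\qquad y=e+y'',\qquad x'=c+x''=c+y''.
\]
Since $c\le x$, there is $c'\le c,e$ with $c\le c'+x''$. By \eqref{eq:ss} in $H$, we have $c'+x''=c'+y''$. So $x=y$.

Let $(n+1)x\le ny$, and assume first that $x\in H$. Then $(n+1)x$ is a sum of $n$ elements of $H$, each of them $\le y$. By refinement they have a common upper bound $y'\le y$ in $H$. So $x\le y'\le y$.

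In general $x\le y$ modulo $H$, so $x=d+x'$ and $y=d+y'$ with $x'\in H$. By \eqref{eq:ss} we can cancel $nd$ from $(n+1)d+(n+1)x'\le nd+ny'$. This gives $(n+1)x'\le ny'$, and so $x'\le y'$ by the first case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semiart}]
The ideals $L$ of a regular ring $R$ correspond to the order-ideals of $\V(R)$, and $\V(R/L)\cong\V(R)/\V(L)$ (see \cite{AGOP}). The ring $R/L$ has nonzero socle exactly when its monoid has an irreducible element. So $R$ is semiartinian if and only if $\V(R)$ is. Now apply Proposition \ref{prop:semiart} and Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The two hypotheses of Theorem \ref{thm:main} describe exactly what frames can reach. The monoid of a frame is semiartinian, so it has both properties by Proposition \ref{prop:semiart}. Any monoid that satisfies the conclusion of Theorem \ref{thm:approx} inherits them.

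The argument of Section \ref{sec:main} uses nothing about frames beyond Theorems \ref{thm:frames} and \ref{thm:approx}. Any larger family of regular categories with the bordering property and with controlled diagrams would therefore realize all the countable monoids that it approximates. To reach every countable almost unperforated refinement monoid, such a family would have to contain models with purely infinite quotients. We have not constructed these, and our method says nothing about monoids that fail to be almost unperforated.

\end{document}
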